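\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\op}{\oplus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GDiff}{\mathrm{GDiff}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Volume forms and the deformation\\ of $G_2^2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Rubio's theorem that a $G_2^2$-structure on a
  compact $3$-manifold is unchanged, up to generalized diffeomorphism, by
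  a small perturbation within its cohomology class. The obstruction to
  the Moser argument is removed by one formula, valid for all
  $G_2^2$-structures.
\end{abstract}

\section{Introduction}

In Hitchin's generalized geometry \cite{Hit03}, the differential forms on
a manifold are spinors for the bundle $T\op T^*$. Adding a trivial line
bundle leads to generalized geometry of type $B_n$, which was proposed by
Baraglia \cite{Bar12} and developed by Rubio \cite{Rub13,Rub14}. In
dimension three, a closed and nowhere null spinor
$\rho=\rho_0+\rho_1+\rho_2+\rho_3$ is called a $G_2^2$-structure. The main
theorem of \cite{Rub13} (Theorem 3.12 there) says that, on a compact
manifold, a small exact perturbation of $\rho$ can be undone by an
element of the group $\GDiff_0(M)$ of exact generalized diffeomorphisms.

The proof in \cite{Rub13}, the only one known to us, is a Moser argument.
It requires the perturbation to have a primitive $\phi$ orthogonal to
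$\rho$, and this is arranged in three cases. For $\rho_0\neq 0$ one
changes the degree $3$ part of $\phi$. For $\rho_0=0$ and $[\rho_1]$
rational, one fibres the manifold over the circle and uses Hodge theory,
both on the total space and on the fibres. The remaining case is treated
by a Neumann series in Sobolev spaces and a density argument.

We keep the Moser argument and replace the three cases by one
observation. For a constant $c$ and a vector field $Y$, the form
$c\rho+\cL_Y\rho$ is closed, and its pairing with $\rho$ is
$$c\,\nu+\tfrac12\, d(i_Y\nu),\qquad\text{where } \nu=\la\rho,\rho\ra.$$
Since $\nu$ is a volume form, every $3$-form can be written in this way,
exactly as in Moser's theorem on volume forms \cite{Mos65}. Any primitive
can therefore be made orthogonal to $\rho$ by subtracting some
$c\rho+\cL_Y\rho$. Besides linear algebra and the flow of a vector field,
the proof only uses that a top-degree form with zero integral is exact.

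Section \ref{sec:Bn} contains the two facts of $B_n$-geometry on which
the Moser argument rests. Both come from \cite{Rub13}, and we prove them
so that this note is self-contained. In Section \ref{sec:deformation} we
correct the primitive (Proposition \ref{prop:primitive}) and deduce the
deformation theorem (Theorem \ref{theo:main}). Section \ref{sec:cone},
which is not needed for that proof, shows how a theorem of Laudenbach and
Blank removes the smallness hypothesis.

\section{$B_n$-generalized geometry in dimension three}
\label{sec:Bn}

Throughout, $M$ is a compact oriented $3$-manifold without boundary. We
take it to be connected, as components can be treated one at a time. The
degree $k$ part of a form $\psi$ is $\psi_k$, families of spinors are
written $\psi^t$ with $t\in[0,1]$, and a dot means $d/dt$.

\subsection{The Clifford action and the pairing}

A generalized vector field is a section $u=X+\xi+\lambda$ of the rank $7$
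bundle $T\op T^*\op 1$. This bundle carries the non-degenerate metric
determined by $(u,u)=i_X\xi+\lambda^2$, and it acts on forms by
$$u\cdot\psi=i_X\psi+\xi\wedge\psi+\lambda\tau\psi,\qquad
\tau\psi=\psi_0-\psi_1+\psi_2-\psi_3.$$
The involution $\tau$ anticommutes with $i_X$, $\xi\wedge$ and $d$. In
particular, $u\cdot(u\cdot\psi)=(u,u)\psi$. The rank $8$ bundle
$\bigwedge^\bullet T^*$ has the symmetric pairing, with values in
$3$-forms,
\begin{equation}\label{eq:pairing}
  \la\phi,\psi\ra=\phi_0\psi_3+\psi_0\phi_3
  -\phi_1\wedge\psi_2-\psi_1\wedge\phi_2 .
\end{equation}

\begin{lemma}\label{lemma:clifford}
  If $\la\rho,\rho\ra$ vanishes nowhere, then $u\mapsto u\cdot\rho$ is a
  bundle isomorphism from $T\op T^*\op 1$ onto
  $\rho^\perp=\{\psi\mid\la\rho,\psi\ra=0\}$.
\end{lemma}

\begin{proof}
  For any form $\psi$, formula \eqref{eq:pairing} gives
  \begin{align*}
    \la i_X\psi,\psi\ra
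      &=i_X\big(\psi_1\wedge\psi_3-\tfrac12\psi_2\wedge\psi_2\big)=0,\\
    \la \xi\wedge\psi,\psi\ra&=-\psi_1\wedge\xi\wedge\psi_1=0,\\
    \la\tau\psi,\psi\ra&=0.
  \end{align*}
  So $\la u\cdot\psi,\psi\ra=0$, that is, $u$ acts skew-symmetrically.
  Hence $u\cdot\rho\in\rho^\perp$ and
  $\la u\cdot\rho,u\cdot\rho\ra=-(u,u)\la\rho,\rho\ra$. Polarizing,
  $\la u\cdot\rho,v\cdot\rho\ra=-(u,v)\la\rho,\rho\ra$, so the map is
  injective on each fibre. Both bundles have rank $7$.
\end{proof}

\subsection{Generalized diffeomorphisms}

The group $\GDiff_0(M)$ consists of the elements $F=f\ltimes(B,A)$, where
$f$ is a diffeomorphism isotopic to the identity, $B$ is an exact
$2$-form and $A$ is an exact $1$-form. With the conventions of
\cite{Rub13}, its action on spinors by pullback is
$$F^*\psi=e^{B}e^{A\tau}f^*\psi,\qquad
e^B\psi=\psi+B\wedge\psi,\qquad e^{A\tau}\psi=\psi+A\wedge\tau\psi .$$
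Forms related by this action will be called equivalent.

The next lemma integrates a time-dependent generalized vector field. The
formulas are those of \cite[Remark 2.3]{Rub13}; for $T\op T^*$, see
\cite{Sti07,Gua11}.

\begin{lemma}\label{lemma:flow}
  Given a smooth family $u_t=X_t+\xi_t+\lambda_t$, there is a smooth
  family $F_t\in\GDiff_0(M)$, with $F_0=\id$, such that every smooth
  family of closed forms $\psi^t$ satisfies
  $$\frac{d}{dt}F_t^*\psi^t
    =F_t^*\big(\dot\psi^t+d(u_t\cdot\psi^t)\big).$$
\end{lemma}

\begin{proof}
  Let $f_t$ be the flow of $X_t$ and define $F_t=f_t\ltimes(B_t,A_t)$ by
  $$h_t=\int_0^t f_s^*\lambda_s\,ds,\qquad A_t=dh_t,\qquad
    B_t=d\int_0^t\big(f_s^*\xi_s+\dot h_sA_s\big)\,ds .$$
  We omit the index $t$. Then $\dot A=f^*d\lambda$ and
  $\dot B-\dot A\wedge A=f^*d\xi$. From $A\tau\dot A\tau=\dot A\wedge A$
  and $A\wedge A=0$ we get the identity of operators
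  $$\frac{d}{dt}\big(e^{B}e^{A\tau}\big)
    =e^{B}e^{A\tau}\big(\dot B-\dot A\wedge A+\dot A\tau\big)
    =e^{B}e^{A\tau}\big(f^*d\xi+(f^*d\lambda)\tau\big).$$
  Therefore
  $$\frac{d}{dt}F^*\psi=F^*\big(\dot\psi+\cL_X\psi+d\xi\wedge\psi
    +d\lambda\wedge\tau\psi\big),$$
  and for closed $\psi$ the last three terms add up to $d(u\cdot\psi)$.
\end{proof}

\section{$G_2^2$-structures}

\begin{definition}[\cite{Rub13}]
  A $G_2^2$-structure on $M$ is a closed form $\rho\in\Omega^\bullet(M)$
  for which $\la\rho,\rho\ra$ is a volume form.
\end{definition}

\subsection{Deformation within a cohomology class}
\label{sec:deformation}

Consider a segment $\rho^t=\rho^0+t\,d\phi$ of $G_2^2$-structures. By
Lemma \ref{lemma:clifford}, a primitive of $\dot\rho^t=d\phi$ comes from
a generalized vector field precisely when it is orthogonal to $\rho^t$.
Such a primitive always exists.

\begin{proposition}\label{prop:primitive}
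  There is a smooth family of forms $\phi^t$ with $d\phi^t=d\phi$ and
  $\la\rho^t,\phi^t\ra=0$.
\end{proposition}

\begin{proof}
  Let $\nu_t=\la\rho^t,\rho^t\ra$ and
  $c_t=\int_M\la\rho^t,\phi\ra\big/\int_M\nu_t$. The $3$-form
  $\mu_t=\la\rho^t,\phi\ra-c_t\nu_t$ has zero integral, so it is exact.
  As $\la\rho^t,\phi\ra$ and $\nu_t$ are polynomials in $t$, the forms
  $\mu_t$ span a finite-dimensional space. By choosing primitives for a
  basis of it, we write $\mu_t=d\alpha_t$ with $\alpha_t$ smooth in $t$.

  Since $\nu_t$ is a volume form, there is a unique vector field $Y_t$
  with $i_{Y_t}\nu_t=2\alpha_t$. Set
  \begin{equation}\label{eq:correction}
    \phi^t=\phi-c_t\,\rho^t-\cL_{Y_t}\rho^t .
  \end{equation}
  The last two terms are closed because $\rho^t$ is, so $d\phi^t=d\phi$.
  The Leibniz rule and the symmetry of \eqref{eq:pairing} give
  $$\la\rho^t,\cL_{Y_t}\rho^t\ra=\tfrac12\cL_{Y_t}\nu_t
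    =\tfrac12\,d(i_{Y_t}\nu_t)=\mu_t .$$
  Hence $\la\rho^t,\phi^t\ra=\la\rho^t,\phi\ra-c_t\nu_t-\mu_t=0$.
\end{proof}

\begin{theorem}\label{theo:main}
  Let $\rho^0$ and $\rho^1$ be cohomologous closed forms such that
  $\rho^t=\rho^0+t(\rho^1-\rho^0)$ is a $G_2^2$-structure for all
  $t\in[0,1]$. Then there is a smooth family $F_t\in\GDiff_0(M)$ with
  $F_0=\id$ and $F_t^*\rho^t=\rho^0$.

  In particular, every sufficiently $C^0$-small perturbation of a
  $G_2^2$-structure within its cohomology class is equivalent to it under
  $\GDiff_0(M)$.
\end{theorem}

\begin{proof}
  Write $\rho^1-\rho^0=d\phi$ and take $\phi^t$ as in Proposition
  \ref{prop:primitive}. By Lemma \ref{lemma:clifford}, there is a unique
  $u_t$ with $u_t\cdot\rho^t=-\phi^t$. It is smooth in $t$, being
  obtained by inverting a smooth family of bundle isomorphisms. The
  family $F_t$ given by Lemma \ref{lemma:flow} satisfies
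  $$\frac{d}{dt}F_t^*\rho^t=F_t^*\big(d\phi-d\phi^t\big)=0,$$
  so $F_t^*\rho^t=\rho^0$. For the last statement, $M$ is compact, so the
  forms $\rho$ with $\la\rho,\rho\ra$ nowhere zero contain a $C^0$-ball
  around $\rho^0$, and balls are convex.
\end{proof}

\begin{remark}
  The proof applies to any smooth path $\rho^t$ of cohomologous
  $G_2^2$-structures. The primitives of $\dot\rho^t$ and $\mu_t$ must
  then be chosen smoothly in $t$, for instance by applying $d^*G$, where
  $G$ is the Green operator of a fixed metric.
\end{remark}

\begin{remark}
  The term $c_t\rho^t$ in \eqref{eq:correction} has a counterpart in
  \cite[Lemma 3.10]{Rub13}, where a multiple of $\rho_2$ makes
  $\la\rho,\phi\ra$ exact. What is new is the term $\cL_{Y_t}\rho^t$. It
  takes the place of the rest of that lemma and of the analysis in
  \cite[Proposition 3.11]{Rub13}.
\end{remark}

\subsection{The cone as a moduli space}
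\label{sec:cone}

The cohomology classes of $G_2^2$-structures compatible with the
orientation form a cone in $H^\bullet(M,\R)$, determined in
\cite[Theorem 3.13]{Rub13}. We finish by showing that each point of this
cone corresponds to a single equivalence class. Here we use a much deeper
result, the theorem of Laudenbach and Blank \cite{LB79}: \emph{if $a$ and
$a'$ are cohomologous, nowhere vanishing, closed $1$-forms on a closed
$3$-manifold, then $f^*a'=a$ for some diffeomorphism $f$ isotopic to the
identity.}

\begin{corollary}
  Two $G_2^2$-structures $\rho$ and $\rho'$ on $M$ are equivalent under
  $\GDiff_0(M)$ if and only if $[\rho]=[\rho']$.
\end{corollary}

\begin{proof}
  Isotopies and exact fields $B$, $A$ preserve the class of a closed
  form. Conversely, suppose that $[\rho]=[\rho']$, so that $\rho_0$ and
  $\rho'_0$ are the same constant. The volume forms $\la\rho,\rho\ra$ and
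  $\la\rho',\rho'\ra$ are cohomologous and thus have the same sign. It
  follows that $\nu_t=(1-t)\la\rho,\rho\ra+t\la\rho',\rho'\ra$ is a
  volume form for all $t\in[0,1]$.

  If $\rho_0\neq0$, set $\rho^t_k=(1-t)\rho_k+t\rho'_k$ for $k\leq2$ and
  $\rho^t_3=(\tfrac12\nu_t+\rho^t_1\wedge\rho^t_2)/\rho_0$. This is a
  path of cohomologous closed forms from $\rho$ to $\rho'$, with
  $\la\rho^t,\rho^t\ra=\nu_t$. By Theorem \ref{theo:main}, the
  equivalence class of $\rho^t$ is locally constant in $t$, hence
  constant.

  If $\rho_0=0$, then $\rho_1$ and $\rho'_1$ vanish nowhere, and by the
  theorem of Laudenbach and Blank we may assume that $\rho'_1=\rho_1$.
  The segment $\rho^t$ from $\rho$ to $\rho'$ then satisfies
  $\la\rho^t,\rho^t\ra=-2\rho_1\wedge\rho^t_2=\nu_t$, and Theorem
  \ref{theo:main} applies.
\end{proof}

\end{document}
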